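# Surface and curvature terms in the capacity loss of bounded constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch, Martinez and Guillén i Fàbregas found the low-noise limit of the capacity loss caused by confining the input of an additive-noise channel to a bounded region. We determine the next term exactly, in every dimension, for every Lipschitz region, under an average-cost constraint, and for all noise with $E|W|\log(1+|W|)<\infty$. This moment condition is necessary. For Gaussian noise and smooth regions we also determine the following term, which involves the mean curvature. For general noise no such further term exists.

## 1. Setting and results

Consider the channel $Y=X+\sigma W$ in $\mathbb R^n$, where $W$ has finite differential entropy. The input satisfies $X\in S$ and $Ec(X)\le P$, where:

- $S$ is the closure of a nonempty bounded open set with Lipschitz boundary. Its outer normal is $\nu$ and its surface measure is $d\Sigma$ (counting measure if $n=1$).
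- The cost $c$ is smooth on $\mathbb R^n$ and nonconstant on $S$, and $P>\min_S c$.

The capacity in nats is $H(\sigma)-h(W)-n\log\sigma$, where
$$H(\sigma)=\sup\{h(X+\sigma W):X\in S,\ Ec(X)\le P\}.$$

Put $w_\lambda=e^{-\lambda c}$, $Z(\lambda)=\int_S w_\lambda$, and $f_\lambda=w_\lambda/Z(\lambda)$ on $S$. Let $P_U$ be the mean cost of the uniform distribution on $S$. Set $\lambda_*=0$ if $P\ge P_U$. Otherwise let $\lambda_*>0$ solve $\int_S cf_\lambda=P$. The maximum-entropy input $X_*$ has density $f_*=f_{\lambda_*}$ and entropy $h_*=\log Z(\lambda_*)+\lambda_*P$.

### Previous results

The main theorem of [1] is $H(\sigma)=h_*+o(1)$, for $n=2$, $c=|x|^2$ and finite-variance noise. It does not assume a Lipschitz boundary.

For Gaussian noise, bounds with a vanishing gap are known for intervals and balls [2, 3] and for convex bodies [4]. They do not identify the next coefficient. Some scalar channels with piecewise constant noise density are solved exactly [5]. A perimeter term for the entropy of a fixed indicator function under heat flow appears in [6].

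The sharpest result I know is that of Fan, Zou, Gao and Wang [7, Theorem 1.3]. For the **scalar Gaussian channel with only a peak constraint**, $S=[-A,A]$, they prove
$$e^{H(\sigma)}=2A+2\alpha_G\sigma+O\big(e^{-c_0\sigma^{-2/3}}\big).$$
Their constant $\alpha_G$ is the value of a variational problem on a half-line.

The theorems below treat general noise, curved regions in any dimension, and an active cost constraint. In the special case covered by [7], their remainder is smaller than ours.

### New results

Let $\varphi(u)=u-u\log u$. For a real random variable $\xi$ and a bounded measurable $m\ge0$, define
$$T_\xi m(y)=E\,m(y-\xi),\qquad \Phi_\xi(m)=\int_{\mathbb R}\big[\varphi(T_\xi m)-1_{y<0}\big]dy,$$
$$\alpha(\xi)=\sup\{\Phi_\xi(m): m=0\text{ on }(0,\infty)\}.$$
Also let
$$\alpha_0(\xi)=-\int_{\mathbb R} \Pr(\xi>y)\log\Pr(\xi>y)\,dy,$$
the cumulative residual entropy (cf. [8]).

**Theorem 1 (general noise).** Let $\sigma\downarrow0$.

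(a) If $E|W|\log(1+|W|)<\infty$ and $EW=0$, then
$$H(\sigma)=h_*+\sigma\int_{\partial S}f_*\,\alpha(W\cdot\nu)\,d\Sigma+o(\sigma).$$

(b) Under the same hypotheses, $h(X_*+\sigma W)$ has this expansion with $\alpha_0$ in place of $\alpha$. Moreover $0<\alpha_0(W\cdot e)<\alpha(W\cdot e)\le C$ for all unit vectors $e$. Thus the maximum-entropy input, used in [1], is always suboptimal at order $\sigma$.

(c) If $E|W|\log(1+|W|)=\infty$, then $(H(\sigma)-h_*)/\sigma\to\infty$.

For Gaussian noise, let $F$ be the optimal half-line output profile of Lemma 7 below. Define the universal constants
$$\alpha_G=\int(F-1_{y<0})\,dy,\qquad \beta=\int y\,(F-1_{y<0})\,dy.$$
Let $\kappa$ be the sum of the principal curvatures of $\partial S$, positive for a ball and zero if $n=1$. Put
$$A_1(\lambda)=\alpha_G\int_{\partial S}f_\lambda\,d\Sigma,$$
$$A_2(\lambda)=\frac\lambda2\int_S f_\lambda\Delta c+\int_{\partial S}f_\lambda\Big[\big(\beta+\tfrac12\big)\kappa-\beta\lambda\,\partial_\nu c\Big]d\Sigma-\frac{A_1(\lambda)^2}{2}.$$
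Finally, put $V=\operatorname{Var}c(X_*)$ and $D=\alpha_G\int_{\partial S}f_*\,(c-P)\,d\Sigma$.

**Theorem 2 (Gaussian noise).** If $W\sim N(0,I_n)$ and $\partial S$ is smooth, then
$$H(\sigma)=h_*+\sigma A_1(\lambda_*)+\sigma^2\big(A_2(\lambda_*)-Q\big)+O(\sigma^3),$$
where
$$Q=\begin{cases}D^2/(2V),&P<P_U,\\ \max(D,0)^2/(2V),&P=P_U,\\ 0,&P>P_U.\end{cases}$$

Comparing expansions shows that $\alpha_G=\alpha(N(0,1))$ and that this is the constant of [7]. Without a cost constraint, Theorem 2 reads
$$e^{H(\sigma)}=|S|+\alpha_G\,\sigma\,\Sigma(\partial S)+\big(\beta+\tfrac12\big)\sigma^2\int_{\partial S}\kappa\,d\Sigma+O(\sigma^3).$$
In the plane, the last integral is $2\pi$ times the Euler characteristic of $S$.

**Corollary 3 (the setting of [1]).** Let $n=2$, $c=|x|^2$, $EW=0$ and $E|W|^2=1$. Let $\mathsf L(\sigma)$ be the capacity lost by imposing $X\in S$. Then
$$\mathsf L(\sigma)=\log(\pi eP)-h_*-\sigma\int_{\partial S}f_*\,\alpha(W\cdot\nu)\,d\Sigma+o(\sigma).$$
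For circular Gaussian noise, $P=P_U$ and $\mathsf{snr}=P/\sigma^2$, the 1.53 dB and 1.33 dB rules for the centered square and disc become
$$\mathsf L_{\rm square}=\log\frac{\pi e}6-\frac{2\alpha_G}{\sqrt{3\,\mathsf{snr}}}+\frac{1+2\alpha_G^2}{\mathsf{snr}}+O(\mathsf{snr}^{-3/2}),$$
$$\mathsf L_{\rm disc}=\log\frac e2-\frac{\alpha_G}{\sqrt{\mathsf{snr}}}+\frac{3-2\beta+8\alpha_G^2}{4\,\mathsf{snr}}+O(\mathsf{snr}^{-3/2}).$$

Section 7 shows that a $\sigma^2$ coefficient need not exist for non-Gaussian noise.

The proof of Theorem 1 follows the blow-up and recovery-sequence pattern of Γ-convergence. The converse in Theorem 2 uses a test output density, as in [1, 9].

## 2. An unconstrained formulation

Modify $c$ away from $S$ so that it has compact support. Then $w=w_\lambda$ is bounded above and below and has bounded derivatives. Throughout, $\sigma\le1$ and $\lambda$ lies in a bounded subset of $[0,\infty)$. Constants are uniform in both.

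Let $\rho$ be the signed distance to $\partial S$, negative inside $S$. Since the boundary is Lipschitz,
$$|\{|\rho|\le t\}|\le C(t+t^n).\tag{1}$$

The function $\varphi$ is concave and subadditive on $[0,\infty)$. With $\psi=1-\varphi$,
$$0\le\psi(u)\le(u-1)^2,\qquad \varphi(u)\le e^{-t}+tu\quad(t\in\mathbb R).\tag{2}$$
On bounded sets, $\psi(u)$ is comparable to $(u-1)^2$.

Assume $E|W|<\infty$. For a finite compactly supported measure $\mu\ge0$, let $u$ be its output, meaning its convolution with the density of $\sigma W$. Set
$$J(\mu)=\int\varphi(u)\,dy+\int\log w\,d\mu,\qquad M_\sigma(\lambda)=\sup_{\operatorname{supp}\mu\subset S}J(\mu).$$
If $\mu$ is $a$ times the law of $X$, then
$$J(\mu)=a\big[1-\log a+h(X+\sigma W)-\lambda Ec(X)\big].\tag{3}$$
Maximizing over $a$ gives
$$\log M_\sigma(\lambda)=\sup_{X\in S}\big[h(X+\sigma W)-\lambda Ec(X)\big].$$
In particular $M_\sigma\ge Z$, because $h(X+\sigma W)\ge h(X)$.

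As a function of $P$, $H$ is finite, concave and nondecreasing. It therefore has a supergradient $\lambda_\sigma\ge0$ at $P>\min_Sc$. Hence
$$H(\sigma)=\min_{\lambda\ge0}\big[\log M_\sigma(\lambda)+\lambda P\big],\tag{4}$$
with the minimum attained at $\lambda_\sigma$.

**Lemma 4.** There is a constant $K$ with the following property. If a cube of the grid of side $\sigma$ has $\mu$-mass greater than $K\sigma^n$, deleting that mass strictly increases $J$.

*Proof.* If $X$ lies in such a cube, the maximum-entropy bound under a first-moment constraint gives $h(X+\sigma W)\le n\log\sigma+C$. By (3), a measure $\mu'$ of mass $a\sigma^n$ on the cube has $J(\mu')\le a\sigma^n(C-\log a)$. This is negative for large $a$. Subadditivity gives $J(\mu)\le J(\mu-\mu')+J(\mu')$. ∎

So we may restrict $M_\sigma$ to measures with mass at most $K\sigma^n$ in each cube. By (1), these satisfy
$$\mu\{|\rho|\le t\}\le C(t+\sigma)\quad(t\ge0),\qquad \mu(S)\le C.\tag{5}$$

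## 3. The half-line constant

Let $\xi$ be nonconstant and centered, with $E|\xi|\log(1+|\xi|)<\infty$. Suppose $0\le m\le B$ and $m$ vanishes on $(b,\infty)$. Then $T_\xi m(y)\le B\Pr(\xi\ge y-b)$, and (2) gives
$$|\varphi(T_\xi m(y))|\le(1+y)^{-2}+C_B\log(2+y)\Pr(|\xi|\ge y-b),\qquad y>0.\tag{6}$$
The right side is integrable. On $y<0$ the integrand of $\Phi_\xi$ is $-\psi\le0$. So $\Phi_\xi(m)\in[-\infty,\infty)$ is well defined. Translation and scaling give
$$\Phi_\xi(m(\cdot+s))=\Phi_\xi(m)-s,\qquad\Phi_\xi(m)\le\alpha(\xi)+b,\qquad\alpha(a\xi)=a\,\alpha(\xi)\quad(a>0).\tag{7}$$

Call $m\ge0$ a *profile* if it is continuous, vanishes on $[0,\infty)$, and equals $1$ on some half-line $(-\infty,-L]$.

**Lemma 5.** The constant $\alpha(\xi)$ is the supremum of $\Phi_\xi$ over profiles. It is bounded in terms of $E|\xi|\log(1+|\xi|)$, and $\alpha(\xi)>\alpha_0(\xi)>0$.

*Proof.* **Approximation.** Let $m$ be admissible with $\Phi_\xi(m)>-\infty$. Then $T_\xi m-1\in L^2(-\infty,0)$. Let $\chi$ be $0$ on $(-\infty,-2L]$, $1$ on $[-L,\infty)$, and linear in between. Put $m_L=\chi m+1-\chi$. Then
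$$T_\xi m_L-1=\chi\,(T_\xi m-1)+e_L,$$
$$e_L(y)=E\big[(\chi(y-\xi)-\chi(y))(m(y-\xi)-1)\big].$$
We have $\|e_L\|_\infty\le C/L$ and $\|e_L\|_1\le C$, so $\|e_L\|_2\to0$. Thus $T_\xi m_L-1\to T_\xi m-1$ pointwise and in $L^2(-\infty,0)$.

Generalized dominated convergence, with (2) on $y<0$ and (6) on $y>0$, gives $\Phi_\xi(m_L)\to\Phi_\xi(m)$. The average $\delta^{-1}\int_0^\delta m_L(\cdot+s)\,ds$ is a profile. By concavity and (7), its value is at least $\Phi_\xi(m_L)-\delta/2$.

**Upper bound.** Given a profile, delete its mass on the finitely many unit grid intervals where that mass exceeds a large $K\ge1$. As in Lemma 4, this does not decrease $\Phi_\xi$. For the resulting $m$, (2) with $t=2\log(1+y)$ gives
$$\Phi_\xi(m)\le1+2\int_0^\infty\log(1+y)\,T_\xi m\,dy\le1+2K\,E\big[(1+|\xi|)\log(1+|\xi|)\big].$$

**Strict inequalities.** For $m_0=1_{(-\infty,0]}$ we have $T_\xi m_0(y)=\Pr(\xi\ge y)$ and $\int(T_\xi m_0-1_{y<0})=E\xi=0$. Hence $\Phi_\xi(m_0)=\alpha_0(\xi)>0$. By monotone convergence, the right derivative of $\Phi_\xi(m_0+\varepsilon1_{[-1,0]})$ at $\varepsilon=0$ is
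$$-\int\Pr(y\le\xi\le y+1)\log\Pr(\xi\ge y)\,dy.$$
This is positive because $\xi$ is nonconstant. ∎

For a profile $m$, the map $e\mapsto\Phi_{W\cdot e}(m)$ is continuous on the unit sphere, by dominated convergence. So $e\mapsto\alpha(W\cdot e)$ is bounded and lower semicontinuous. By the Lindelöf property it is the supremum of countably many of these continuous functions.

## 4. Proof of Theorem 1

**Proposition 6.** Under the hypotheses of Theorem 1(a), put $\mathcal A=\int_{\partial S}w_\lambda\,\alpha(W\cdot\nu)\,d\Sigma$. Then
$$M_\sigma(\lambda)\le Z(\lambda)+\sigma\mathcal A+o(\sigma).$$
Moreover, whenever $\lambda'_\sigma\to\lambda$,
$$M_\sigma(\lambda'_\sigma)\ge Z(\lambda'_\sigma)+\sigma\mathcal A+o(\sigma).$$

We prove this in four steps.

### Step 1: Localization

Cover $\partial S$ by finitely many cylinders in each of which, after a rotation, $S=\{x_n\le\gamma(x')\}$ with $\gamma$ Lipschitz on $\mathbb R^{n-1}$. Choose smooth $\zeta_j\ge0$, compactly supported in these cylinders, with $\sum\zeta_j\le1$ and with equality near $\partial S$.

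In a cylinder write $y=(y',\gamma(y')+\sigma s)$, so that $dy=\sigma\,dy'ds$. On $\operatorname{supp}\zeta_j$ we have $\sigma|s|/C\le|\rho(y)|\le\sigma|s|$.

Let $0\le f_\sigma\le B$ be supported in $\{\rho\le\sigma\}$. Let $u$ be its output and put $v=u/w$. Since $EW=0$ and $\nabla\log w$ is bounded and Lipschitz,
$$|E\log w(x+\sigma W)-\log w(x)|\le C\sigma E\big[|W|\min(1,\sigma|W|)\big]=o(\sigma).$$
Therefore $J(f_\sigma)=\int w\,\varphi(v)+o(\sigma)$. For fixed $R$, this gives
$$\frac{J(f_\sigma)-Z}{\sigma}=\sum_jI_j+\frac1\sigma\int\vartheta\, w\,[\varphi(v)-1_S]+o(1),\tag{8}$$
where
$$I_j=\int dy'\int_{-R}^R\zeta_jw\,[\varphi(v)-1_{s<0}]\,ds.$$
The remaining weight satisfies $0\le\vartheta\le1$. For small $\sigma$ it vanishes on $\{|\rho|<\sigma R/C\}$.

### Step 2: The exterior tail

We claim that for $R\ge2$,
$$\frac1\sigma\int_{\rho>\sigma R}w\,\varphi(v)_+\le\frac CR+CB\,E\big[(1+|W|)\log(2+|W|);\,|W|>R-1\big].\tag{9}$$
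Apply (2) with $t=(n+1)\log(1+\rho/\sigma)$ to get $w\varphi(v)\le we^{-t}+tu$. By (1) and a dyadic decomposition, the first term integrates to at most $C\sigma/R$.

For the second term, suppose $\rho(x)\le\sigma$ and $\rho(x+\sigma W)>\sigma R$. Then
$$|W|>R-1,\qquad \rho(x)\ge-\sigma|W|,\qquad t(x+\sigma W)\le(n+1)\log(2+|W|).$$
For fixed $W$, these $x$ have $f_\sigma$-mass at most $CB\sigma(1+|W|)$. This proves (9). Its right side tends to zero as $R\to\infty$.

### Step 3: The upper bound

Work along a sequence $\sigma\to0$ realizing $\limsup(M_\sigma-Z)/\sigma$. Choose $\mu_\sigma$ with mass at most $K\sigma^n$ per cube and $J(\mu_\sigma)\ge M_\sigma-\sigma^2$.

Fix $\delta\in(0,1)$. Let $f_\sigma$ be $\mu_\sigma$ convolved with the uniform law on the ball of radius $\delta\sigma$. Then $f_\sigma\le B(\delta)$, and $f_\sigma$ is supported in $\{\rho\le\delta\sigma\}$. Convolution increases entropy and $\log w$ is Lipschitz, so
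$$J(f_\sigma)\ge J(\mu_\sigma)-C\delta\sigma.$$

In a chart, put $\bar x=(x',\gamma(x'))$ and $m_\sigma(x',r)=f_\sigma(x',\gamma(x')+\sigma r)$. Along a subsequence, $m_\sigma$ converges weak-* in $L^\infty$. Write the limit as $w(\bar x)m(x',r)$. Over the base of the cylinder, $m=0$ for $r>C\delta$. Set
$$\xi_{x'}=W_n-\nabla\gamma(x')\cdot W'=\sqrt{1+|\nabla\gamma(x')|^2}\;W\cdot\nu(\bar x).$$

The integral of $u$ against a test function $\eta\in C_c$, in the coordinates $(y',s)$, equals
$$\iint m_\sigma(x',r)\,E\,\eta\Big(x'+\sigma W',\ r+W_n-\frac{\gamma(x'+\sigma W')-\gamma(x')}\sigma\Big)dx'dr.$$
For fixed $W$, Rademacher's theorem and dominated convergence show that the function under the expectation tends to $\eta(x',r+\xi_{x'})$ in $L^1(dx'dr)$. Its $L^1$ norm is always $\|\eta\|_1$. So the expectations also converge in $L^1$.

It follows that, on bounded sets, $v$ converges weak-* to $T_{\xi_{x'}}m(x',\cdot)$. Concave integrals are weakly upper semicontinuous, so
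$$\limsup I_j\le\int(\zeta_jw)(\bar x)\int_{-R}^R\big[\varphi(T_{\xi_{x'}}m(x',\cdot))-1_{s<0}\big]ds\,dx'.$$
Since $|\xi_{x'}|\le C|W|$, (6) bounds the inner integral above, uniformly in $R$ and $x'$.

In the remainder term of (8), the part inside $S$ is nonpositive. The part outside $S$ is controlled by (9). Letting $R\to\infty$ and using Fatou's lemma gives
$$\limsup\frac{J(f_\sigma)-Z}\sigma\le\sum_j\int(\zeta_jw)(\bar x)\,\Phi_{\xi_{x'}}(m(x',\cdot))\,dx'.\tag{10}$$
By (7) and $d\Sigma=\sqrt{1+|\nabla\gamma|^2}\,dx'$, the right side is at most $\mathcal A+C\delta$. Let $\delta\to0$.

### Step 4: The lower bound

Fix $\varepsilon>0$. There are finitely many profiles $m_i$, and continuous $\theta_i\ge0$ on $\mathbb R^n$ with $\sum\theta_i=1$, such that
$$\int_{\partial S}w_\lambda\sum_i\theta_i\,\Phi_{W\cdot\nu}(m_i)\,d\Sigma\ge\mathcal A-\varepsilon.\tag{11}$$
Indeed, the remark after Lemma 5 gives this with indicators of a measurable partition of $\partial S$. Approximate the vector of indicators in $L^1(\Sigma)$ by a continuous map, and project that map onto the simplex.

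With $w=w_{\lambda'_\sigma}$, take
$$f_\sigma(x)=w(x)\sum_i\theta_i(x)\,m_i(\rho(x)/\sigma).$$
This is supported in $S$. Wherever $\gamma$ is differentiable, $\rho(\bar x+\sigma z)/\sigma\to\nu\cdot z$ for every $z$. Hence
$$v(x',\gamma(x')+\sigma s)\to\sum_i\theta_i(\bar x)\,T_{W\cdot\nu}m_i(\nu_ns),\qquad \nu_n=(1+|\nabla\gamma|^2)^{-1/2}.$$
Bounded convergence and concavity give
$$\liminf I_j\ge\int_{\partial S}\zeta_jw_\lambda\sum_i\theta_i\int_{-R\nu_n}^{R\nu_n}\big[\varphi(T_{W\cdot\nu}m_i)-1_{y<0}\big]dy\,d\Sigma.$$
As $R\to\infty$, the sum over $j$ of the right sides tends to the left side of (11), by dominated convergence.

It remains to bound the remainder in (8) from below, for large $R$.

- Outside $S$, on the support of $\vartheta$, we have $v\le C\Pr(|W|\ge R/C)\le1$. So $\varphi(v)\ge0$ there.
- Inside $S$, on the support of $\vartheta$, we have $f_\sigma(y-\sigma W)=w(y-\sigma W)$ whenever $\sigma|W|\le|\rho(y)|/2$. Markov's inequality gives $|v-1|\le C\sigma/|\rho|$. By (1) and (2), this region contributes at least $-C/R$.

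Letting $R\to\infty$ and then $\varepsilon\to0$ proves Proposition 6. ∎

### Conclusion

**(a)** The function $\Lambda(\lambda)=\log Z(\lambda)+\lambda P$ is strictly convex. Its minimum on $[0,\infty)$ is $h_*$, attained at $\lambda_*$.

Taking $\lambda=\lambda_*$ in (4) gives the upper bound in (a). Then $\Lambda(\lambda_\sigma)\le H(\sigma)\le h_*+O(\sigma)$, which forces $\lambda_\sigma\to\lambda_*$. The lower bound of Proposition 6 now gives
$$H(\sigma)\ge\Lambda(\lambda_\sigma)+\sigma\mathcal A/Z(\lambda_*)+o(\sigma).$$
Since $\Lambda(\lambda_\sigma)\ge h_*$, this proves (a).

**(b)** Take $\lambda=\lambda_*$ and $f_\sigma=w1_S$. Inequality (10) holds with $m=m_0$. Step 4 also applies to the single function $m_0$, because $W\cdot\nu$ has no atoms. Thus
$$J(w1_S)=Z+\sigma\int_{\partial S}w\,\alpha_0(W\cdot\nu)\,d\Sigma+o(\sigma).$$
By (3), the left side equals $Z\,[1+h(X_*+\sigma W)-h_*]$. Lemma 5 supplies the inequalities.

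**(c)** Let $W_T$ be $W$ conditioned on $|W|\le T$. Entropy is concave and increases under convolution, so
$$H(\sigma)-h_*\ge\Pr(|W|\le T)\,\big[h(X_*+\sigma W_T)-h_*\big].$$
Apply (b) to $W_T-EW_T$, noting that $\alpha_0$ is translation invariant. Letting $T\to\infty$, Fatou's lemma gives
$$\liminf\frac{H(\sigma)-h_*}\sigma\ge\int_{\partial S}f_*\,\alpha_0(W\cdot\nu)\,d\Sigma.$$
Suppose that this integral is finite. We show that $E|W|\log(1+|W|)<\infty$.

If $\alpha_0(\xi)<\infty$, then $E\xi_+<\infty$. Markov's inequality then gives $-\log\Pr(\xi>y)\ge\log y-C$, and hence $E\xi_+\log(1+\xi_+)<\infty$.

The vectors $e$ for which $\xi=W\cdot e$ has this last property form a convex cone containing almost every normal. If the cone were not $\mathbb R^n$, some $z\ne0$ would satisfy $z\cdot\nu\ge0$ almost everywhere. Since $\int z\cdot\nu\,d\Sigma=0$, this would force $z\cdot\nu=0$ almost everywhere. That contradicts the divergence theorem, which gives $\int(z\cdot x)(z\cdot\nu)\,d\Sigma=|z|^2|S|$. So the cone is $\mathbb R^n$, as required. ∎

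## 5. The Gaussian half-line profile

Let $g$ be the standard normal density on $\mathbb R$. The measure below is the half-line equilibrium of [7], where uniqueness and stretched-exponential decay are proved. We include a short proof of the weaker facts we need. As in [7], it passes to a limit from intervals and localizes the optimality conditions.

**Lemma 7.** There is a measure $\mu_\infty\ge0$ on $(-\infty,0]$, with uniformly bounded mass on unit intervals, such that $F=g*\mu_\infty$ and $\ell=\log F$ have these properties.

1. $g*\ell\ge0$ on $(-\infty,0]$, with equality on $\operatorname{supp}\mu_\infty$.
2. For some $R_0\ge1$, $g(y_++R_0)\le F(y)\le Ce^{-y_+^2/4}$. For every $k$,
$$\int|y-x|^kg(y-x)\,\mu_\infty(dx)\le C_k(1+y_+)^kF(y).$$
In particular, $|\ell'(y)|\le C(1+y_+)$, and $\ell$ and all its derivatives grow at most polynomially.
3. As $y\to-\infty$, the functions $F-1$ and $\ell$ and all their derivatives are $O(|y|^{-N})$ for every $N$.

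*Proof.* **Parts 1 and 2.** Let $\mu_L$ maximize $J$ for $S=[-L,0]$, $\sigma=1$, $\lambda=0$. It is the capacity-achieving law multiplied by the exponential of its output entropy. Put $F_L=g*\mu_L$. In this normalization, Smith's optimality conditions [10] say that $g*\log F_L\ge0$ on $[-L,0]$, with equality on $\operatorname{supp}\mu_L$.

Let $d(y)$ be the distance from $y$ to $[-L,0]$. Lemma 4 bounds the mass of unit intervals, so $F_L\le Ce^{-d^2/4}$. Jensen's inequality gives $g*g*\mu_L\ge1$ on $[-L,0]$. Hence, for a fixed large $R_0$, we have $\mu_L[x-R_0,x+R_0]\ge1$ for all $x\in[-L,0]$. Therefore $F_L\ge g(d+R_0)$.

Since $J(\mu_L)\ge L$ and the exterior of the interval contributes $O(1)$, we also have $\int_{-L}^0\psi(F_L)\le C$.

Let $\mu_\infty$ be a vague subsequential limit as $L\to\infty$. The bounds above give $g*\log F_L\to g*\ell$ locally uniformly. This proves part 1 and the two-sided bound on $F$.

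For the moment bound, split the integral at $|y-x|=2(y_++R_0)$. The near part is at most $C_k(1+y_+)^kF(y)$. The far part is at most $C_ke^{-(y_++R_0)^2}\le C_k'F(y)$.

**Part 3.** Put $v=F-1=g*\omega$, where $\omega=\mu_\infty-dx$ on $\mathbb R$. All derivatives of $v$ are bounded. By Fatou's lemma, $v\in L^2(-\infty,0)$.

Let $\chi(x)=\chi_1(x/L)$, where $\chi_1\ge0$ is smooth, equals $1$ on $[-2,-1]$, and is supported in $[-3,-\frac12]$. Part 1 gives
$$\int\ell\cdot\big(g*(\chi\omega)\big)=-\int\chi\,(g*\ell)\le0.$$
The part of the left integral outside $I_L=[-4L,-L/4]$ is $O(L^{-N})$ for every $N$.

On $I_L$, Taylor-expand $\chi(x)$ around $y$. Each $z^kg(z)$ is a linear combination of $g,\dots,g^{(k)}$, so
$$|g*(\chi\omega)-\chi v|\le CL^{-1}\sum_{k<N}|v^{(k)}|+CL^{-N}.$$
On $y\le0$ we have $v\ell\ge v^2/C$ and $|\ell|\le C|v|$. Hence
$$\int_{-2L}^{-L}v^2\le CL^{-1}\|v\|_{L^2(I_L)}\|v\|_{H^N(I_L)}+CL^{1-N}.\tag{12}$$

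Suppose $\|v\|^2_{L^2(I_L)}=O(L^{-a})$, which holds for $a=0$. Take $N\ge a+2$. The interpolation inequality
$$\|v\|_{H^N}\le C\|v\|_{L^2}^{1-N/j}\|v\|_{H^j}^{N/j}$$
holds uniformly over intervals of length at least one. Since $\|v\|_{H^j(I_L)}=O(L^{1/2})$, a large $j$ gives $\|v\|_{H^N(I_L)}=O(L^{(1-a)/2})$.

So the right side of (12) is $O(L^{-a-1/2})$. Four dyadic intervals cover $I_L$, so $a$ may be replaced by $a+\frac12$. Induction, interpolation and Sobolev embedding prove part 3. ∎

## 6. Proof of Theorem 2

Choose $\eta>0$ so that normal coordinates are valid on $\{|\rho|\le10\eta\}$. Extend $\kappa$ to a smooth compactly supported function equal to $\Delta\rho$ on $\{|\rho|\le3\eta\}$. Define the test output
$$q(y)=w(y)\,e^{\lambda\sigma^2\Delta c(y)/2}\,F\Big(\frac{\rho(y)}\sigma-\frac{\sigma\kappa(y)}2\Big).$$
The shift by $\sigma\kappa/2$ cancels the mean outward drift caused by tangential noise.

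Put $\Gamma(x)=E\log q(x+\sigma W)-\log w(x)$. Since $\varphi(u)=q-q\psi(u/q)-u\log q$, every $\mu$ on $S$ with output $u$ satisfies
$$J(\mu)=\int q-\int q\,\psi(u/q)-\int\Gamma\,d\mu.\tag{13}$$
We show that $M_\sigma(\lambda)=\int q+O(\sigma^3)$.

### Step 1: The converse

We claim that for $x\in S$ and $r=\rho(x)/\sigma$,
$$\Gamma(x)=(g*\ell)(r)+O\big(\sigma^2(1+|r|)^{-2}\big).\tag{14}$$
The first two factors of $q$, together with $-\log w(x)$, contribute $O(\sigma^4)$ to $\Gamma$. This fits the error term because $|r|\le C/\sigma$. The last factor contributes $E\ell(z)$, where
$$z=\rho(x+\sigma W)/\sigma-\sigma\kappa(x+\sigma W)/2.$$

Lemma 7 implies that for all $k,N$ there is $N'$ with
$$|\ell^{(k)}(t)|\le C(1+|r|)^{-N}(1+|W|)^{N'}\quad\text{whenever }|t-r|\le C(1+|W|).\tag{15}$$
To see this, use decay when $t\le r/2$. Otherwise $|r|\le 2C(1+|W|)$, and polynomial growth suffices.

If $\rho(x)\le-\eta$, then (15) makes both $E\ell(z)$ and $(g*\ell)(r)$ smaller than any power of $\sigma$. If $\rho(x)>-\eta$, put $\xi=\nabla\rho(x)\cdot W\sim N(0,1)$. Then
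$$z=r+\xi+\frac\sigma2\big(W^{\mathsf T}\nabla^2\rho(x)W-\Delta\rho(x)\big)+O\big(\sigma^2(1+|W|)^3\big).$$
This is Taylor's formula when $\sigma|W|\le\eta$. When $\sigma|W|>\eta$, the error term dominates both $z-r-\xi$ and the quadratic term.

Since $\nabla^2\rho\,\nabla\rho=0$, the bracket is independent of $\xi$. It also has mean zero. Expand $\ell$ around $r+\xi$. The term of order $\sigma$ has mean zero, and (15) bounds the rest. This proves (14).

Any measure satisfying (5) has $\int(1+|r|)^{-2}d\mu=O(\sigma)$. Since $\psi\ge0$, and $g*\ell\ge0$ on $(-\infty,0]$, equations (13) and (14) give
$$M_\sigma\le\int q+O(\sigma^3).$$

### Step 2: A matching input

Let $0\le\chi\le1$ be smooth, equal to $1$ on $\{|\rho|\le\eta/2\}$, and supported in $\{|\rho|<\eta\}$. Let $\Sigma_t$ be surface measure on $\{\rho=t\}$. Define
$$\mu=(1-\chi)\,w\,1_S\,dx+\sigma\int(\chi w\,\Sigma_{\sigma r})\,\mu_\infty(dr).$$
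This measure satisfies (5). The function $(g*\ell)(\rho/\sigma)$ vanishes on the support of the second part. It is $O(\sigma^N)$ on the support of the first. By (14), $\int\Gamma\,d\mu=O(\sigma^3)$.

It remains to show that $\int q\,\psi(u/q)=O(\sigma^3)$. Put $s=\rho(y)/\sigma$, $T=\log(1/\sigma)$, and
$$\Theta(s)=\begin{cases}(1+|s|)^{-1},&s\le0,\\ 1+s,&s>0.\end{cases}$$
We claim that on $\{s\le T\}$,
$$q=wF(s)\big(1+O(\sigma\Theta(s))\big),\qquad u=wF(s)\big(1+O(\sigma\Theta(s))\big).\tag{16}$$
In this region $\sigma^2(1+s_+)^2\le C\sigma\Theta(s)$, and $\sigma\Theta(s)\to0$ uniformly. Lemma 7 gives $|\ell'|\le C\Theta$. This proves the estimate for $q$.

For $u$, let $|\rho(y)|\le2\eta$ and $|t|\le\eta$. On $\{\rho=t\}$, the function $x\mapsto|y-x|^2/2$ has a unique minimum, which is uniformly nondegenerate. Its value is $(\rho(y)-t)^2/2$. Laplace's method gives, uniformly in $y$ and $t$,
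$$\sigma\int\chi w\,\frac{e^{-|y-x|^2/2\sigma^2}}{(2\pi\sigma^2)^{n/2}}\,d\Sigma_t(x)=g(s-t/\sigma)\,\big[G(y,t)+O(\sigma^2)\big].$$
Here $G$ is the value of $\chi w$ at the minimizer, divided by the square root of the Hessian determinant. It is smooth and extends smoothly by zero to $|t|\ge\eta$. At $t=\rho(y)$ the Hessian is the identity, so $G(y,\rho(y))=(\chi w)(y)$.

Expand $G(y,\sigma r)$ to first order around $r=s$ and integrate against $\mu_\infty$. Use Lemma 7(2) and the identity $\int(r-s)g(s-r)\,\mu_\infty(dr)=F'(s)$. The second part of $\mu$ then has output
$$\chi wF(s)+O\big(\sigma|F'(s)|+\sigma^2(1+s_+)^2F(s)\big).$$
This also holds for $\rho(y)<-2\eta$, where $\chi=0$ and that output is exponentially small.

The first part of $\mu$ has a fixed smooth density. On $S$, its output is
$$(1-\chi)w+O(\sigma^2)=(1-\chi)wF(s)+O(\sigma^2F(s)).$$
For $0<s\le T$, its output is $O(e^{-\eta^2/(16\sigma^2)})=O(\sigma^2F(s))$, and $\chi=1$ there. Adding the two parts proves (16).

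By (1), (2) and (16),
$$\int_{s\le T}q\,\psi(u/q)\le\int_{s\le T}\frac{(u-q)^2}q\le C\sigma^2\int F(s)\,\Theta(s)^2\,dy=O(\sigma^3).$$

For $s>T$ and small $\sigma$, we have
$$u\le C\sigma^{-n}e^{-s^2/2}\le e^{-s^2/5},\qquad e^{-Cs^2}\le q\le e^{-s^2/5}.$$
Hence $q\psi(u/q)\le q+Cs^2u$ there, and this region contributes less than any power of $\sigma$. By (13), $M_\sigma\ge\int q-O(\sigma^3)$.

### Step 3: Evaluation

For every $N$,
$$F(s-\sigma\kappa/2)=1_{s<0}+\big(F(s)-1_{s<0}\big)-\tfrac12\sigma\kappa F'(s)+O\big(\sigma^2(1+|s|)^{-N}\big).$$
All terms after the first decay rapidly in $|s|$, so they may be integrated in normal coordinates. There
$$dy=\sigma\big(1+\sigma s\kappa+O(\sigma^2s^2)\big)\,ds\,d\Sigma,\qquad w(y)=w\cdot\big(1-\lambda\sigma s\,\partial_\nu c+O(\sigma^2s^2)\big),$$
with the coefficients evaluated on $\partial S$. Since $\int F'=-1$, we obtain
$$M_\sigma(\lambda)=Z+\sigma\alpha_G\int_{\partial S}w\,d\Sigma+\sigma^2\Big\{\frac\lambda2\int_Sw\Delta c+\int_{\partial S}w\big[(\beta+\tfrac12)\kappa-\beta\lambda\partial_\nu c\big]d\Sigma\Big\}+O(\sigma^3).$$
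Taking logarithms gives, uniformly for bounded $\lambda$,
$$\log M_\sigma(\lambda)+\lambda P=\Lambda(\lambda)+\sigma A_1(\lambda)+\sigma^2A_2(\lambda)+O(\sigma^3).$$

We know that $\lambda_\sigma\to\lambda_*$. So the minimum in (4) may be taken over a fixed compact neighborhood of $\lambda_*$ in $[0,\infty)$.

If $P>P_U$, then $\Lambda'(0)>0$. The minimizer of $\Lambda+\sigma A_1+\sigma^2A_2$ is then $0$ for small $\sigma$.

If $P\le P_U$, then
$$\Lambda'(\lambda_*)=0,\qquad \Lambda''(\lambda_*)=V>0,\qquad A_1'(\lambda_*)=-D.$$
The minimizer is therefore $\lambda_*+\sigma t$ with $t$ bounded. The value at such a point is
$$h_*+\sigma A_1(\lambda_*)+\sigma^2\big(A_2(\lambda_*)+\tfrac12Vt^2-Dt\big)+O(\sigma^3).$$
Minimize over $t\in\mathbb R$ if $P<P_U$, and over $t\ge0$ if $P=P_U$. This gives the stated $Q$. ∎

## 7. Consequences and sharpness

**Proof of Corollary 3.** Without the support constraint, the maximal output entropy lies between $\log(\pi eP)$ and $\log(\pi e(P+\sigma^2))$. It equals the upper value for circular Gaussian noise. Theorem 1 now gives the first formula.

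For the Gaussian formulas, apply Theorem 2 with noise level $\tau=\sigma/\sqrt2$.

*Disc of radius $R$.* Here
$$A_1=\frac{2\alpha_G}R,\quad A_2=\frac{2\beta+1-2\alpha_G^2}{R^2},\quad D=\alpha_GR,\quad V=\frac{R^4}{12},\quad \frac{\tau^2}{R^2}=\frac1{4\,\mathsf{snr}}.$$

*Square $[-A,A]^2$.* By subadditivity of entropy and concavity in $P$, $H$ is twice its value for the interval $[-A,A]$ with power $A^2/3$. For that interval,
$$A_1=\frac{\alpha_G}A,\quad A_2=-\frac{\alpha_G^2}{2A^2},\quad D=\frac{2\alpha_GA}3,\quad V=\frac{4A^4}{45},\quad\frac{\tau^2}{A^2}=\frac1{3\,\mathsf{snr}}.$$

Substitution gives both formulas. ∎

**No third term for general noise.** Take $S=[0,1]$, an inactive cost constraint, and $W$ uniform on $[-\frac12,\frac12]$. This is a classical solvable channel (cf. [5]). Write $1/\sigma=k+\theta$ with $k$ an integer and $0\le\theta<1$.

For every input, the fractional part of $Y/\sigma+\frac12$ is uniform. Given the fractional part, the integer part takes at most $k+2$ values with probability $\theta$, and at most $k+1$ values otherwise. Hence
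$$H(\sigma)\le\log\sigma+\theta\log(k+2)+(1-\theta)\log(k+1).$$

For $\theta=0$, the uniform input on $\{0,\sigma,\dots,1\}$ attains this bound, so $H(\sigma)=\log(1+\sigma)$. For $\theta=\frac12$, the bound gives
$$H(\sigma)\le\log(1+\sigma)-\sigma^2/8+O(\sigma^3).$$
Thus $\alpha(W)=\frac12$, but $(H(\sigma)-\sigma)/\sigma^2$ has no limit. The expansion in Theorem 1 cannot in general be continued by a $\sigma^2$ term, even for bounded noise.

## References

1. T. Koch, A. Martinez, A. Guillén i Fàbregas, "The capacity loss of dense constellations," ISIT 2012, arXiv:1205.5522.
2. A. L. McKellips, "Simple tight bounds on capacity for the peak-limited discrete-time channel," ISIT 2004.
3. A. Thangaraj, G. Kramer, G. Böcherer, "Capacity bounds for discrete-time, amplitude-constrained, additive white Gaussian noise channels," arXiv:1511.08742.
4. A. Favano, M. Ferrari, M. Magarini, L. Barletta, "A sphere packing bound for vector Gaussian fading channels under peak amplitude constraints," arXiv:2111.13179.
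5. W. Oettli, "Capacity-achieving input distributions for some amplitude-limited channels with additive noise," *IEEE Trans. Inf. Theory* 20 (1974).
6. A. Sangha, "An information-theoretic route to isoperimetric inequalities via heat flow and entropy dissipation," arXiv:2511.15356.
7. L. Fan, J. Zou, J. Gao, J. Wang, "Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel," arXiv:2612.08808.
8. M. Rao, Y. Chen, B. C. Vemuri, F. Wang, "Cumulative residual entropy: a new measure of information," *IEEE Trans. Inf. Theory* 50 (2004).
9. A. Lapidoth, S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49 (2003).
10. J. G. Smith, "The information capacity of amplitude- and variance-constrained scalar Gaussian channels," *Information and Control* 18 (1971).
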